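\documentclass[11pt,reqno]{amsart}

\usepackage{amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\D}{{\mathbb D}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title[The Bergman-to-Fock limit]
{A short proof of the Bergman-to-Fock limit for localization operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ma, Yan, Zheng, and Zhu proved that suitably scaled localization
operators on the weighted Bergman spaces $A^2_{\beta r^2}$ have a
localization operator on the Fock space $F^2_\beta$ as their weak limit.
We give a short, self-contained proof for arbitrary windows and bounded
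symbols. It rests on Parseval's identity and Fatou's lemma, and uses
neither growth estimates nor dense subspaces. As applications we show that
the convergence is strong, and we recover the limit theorem for windowed
Berezin transforms and the Szeg\H{o}-type theorem of the same authors.
\end{abstract}

\maketitle

\section{Introduction}

A localization operator expands a vector along the phase-space shifts of
a window, multiplies the coefficients by a symbol, and reassembles the
result. The construction goes back to Daubechies \cite{Da}. It was
carried over to Bergman and Fock spaces by Ma, Yan, Zheng, and Zhu
\cite{MYZZ}, who connected the two settings by a limit theorem. The purpose
of this paper is to give a simpler proof of that theorem.

Let $dA$ be area measure, $\D$ the unit disc, and $\T$ the unit circle.
For $\beta>0$ and $\alpha>-1$, the Fock space $F^2_\beta$ and the Bergman
space $A^2_\alpha$ are the spaces of analytic functions in
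$$L^2\Big(\C,\frac\beta\pi e^{-\beta|z|^2}dA\Big)\qquad\text{and}\qquad
L^2\Big(\D,\frac{\alpha+1}\pi(1-|z|^2)^\alpha dA\Big),$$
respectively. They carry the unitary operators
$$W^\beta_zg(\zeta)=g(\zeta-z)e^{\beta\bar z\zeta-\beta|z|^2/2},\qquad
U^\alpha_zg(\zeta)=g(\varphi_z(\zeta))
\frac{(1-|z|^2)^{1+\alpha/2}}{(1-\bar z\zeta)^{2+\alpha}},$$
where $\varphi_z(\zeta)=(\zeta-z)/(1-\bar z\zeta)$. As in \cite{MYZZ},
we write $g_\theta(\zeta)=g(e^{i\theta}\zeta)$ for rotations,
$g_r(\zeta)=g(r\zeta)$ for dilations, and
$d\lambda=\pi^{-1}(1-|z|^2)^{-2}dA$.

\begin{defn}
Given windows $\phi,\psi$ in $F^2_\beta$ (respectively $A^2_\alpha$) and
a bounded measurable symbol $f$ on $\T\times\C$ (respectively
$\T\times\D$), the localization operators are determined by
\begin{align*}
\langle\mathbb L_f^{\phi,\psi,\beta}g,h\rangle
&=\frac\beta\pi\int_0^{2\pi}\frac{d\theta}{2\pi}\int_\C f(e^{i\theta},z)
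\langle g,W^\beta_z\phi_\theta\rangle
\langle W^\beta_z\psi_\theta,h\rangle\,dA(z),\\
\langle\mathbf L_f^{\phi,\psi,\alpha}g,h\rangle
&=(\alpha+1)\int_0^{2\pi}\frac{d\theta}{2\pi}\int_\D f(e^{i\theta},z)
\langle g,U^\alpha_z\phi_\theta\rangle
\langle U^\alpha_z\psi_\theta,h\rangle\,d\lambda(z).
\end{align*}
\end{defn}

The limit theorem \cite[Theorem 1.3]{MYZZ} reads as follows.

\begin{thm}\label{thma}
Let $\beta>0$, $\sigma\ge0$, and $f\in L^\infty(\T\times\C)$, and put
$f_{r,\sigma}(e^{i\theta},z)=(1-|z|^2)^\sigma f(e^{i\theta},rz)$. Then
for all $\phi,\psi,g,h\in F^2_\beta$,
$$\lim_{r\to\infty}\big\langle
\mathbf L_{f_{r,\sigma}}^{\phi_r,\psi_r,\beta r^2}g_r,h_r
\big\rangle_{A^2_{\beta r^2}}
=\big\langle\mathbb L_f^{\phi,\psi,\beta}g,h\big\rangle_{F^2_\beta}.$$
\end{thm}

The only earlier proof known to us is the original one. It establishes
orthogonality relations separately in the two spaces, using in the Bergman
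case the explicit M\"obius group law, analytic polarization, and extension
from the span of the kernels. It then obtains pointwise convergence of the
integrands from a Gaussian majorant, which is constructed for
$g,h\in F^2_\gamma$ with $\gamma<\beta$. Dominated convergence with varying
majorants and a further approximation finish the argument.

We keep from \cite{MYZZ} the plan of combining pointwise convergence with
an orthogonality relation. That relation is proved here for both spaces at
once, by comparing two power series. Both passages to the limit then
follow from one consequence of Fatou's lemma (Lemma~\ref{fatou}), whose
hypotheses ask only for norms, and these norms are known exactly. No
majorant has to be found, so the spaces $F^2_\gamma$ and the approximation
steps disappear.

The ingredients have a history. The orthogonality relations are classical;
see \cite{Ba} and \cite[Theorem 3.2.1]{Gr}. Lemma~\ref{fatou} is a variant
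of F.~Riesz's theorem on mean convergence, and the use of Fatou's lemma for
such statements is well known; compare \cite{No}. For integer weights and
monomial bases, pointwise convergence of matrix coefficients is part of
Cahen's contraction of $SU(1,1)$ to the Heisenberg group \cite{Ca1}; see
also \cite[Proposition 6.1]{Ca2}. None of these results is assumed below.

The same argument improves weak convergence to strong convergence.

\begin{cor}\label{strong}
Under the hypotheses of Theorem~\ref{thma},
$$\lim_{r\to\infty}\big\|
\mathbf L_{f_{r,\sigma}}^{\phi_r,\psi_r,\beta r^2}g_r
-(\mathbb L_f^{\phi,\psi,\beta}g)_r\big\|_{A^2_{\beta r^2}}=0.$$
\end{cor}

It also leads quickly to the other two main results of \cite{MYZZ},
Theorems 1.5 and 1.6 there. Let
$$e_n^\alpha(z)=\sqrt{\frac{\Gamma(n+\alpha+2)}{n!\,\Gamma(\alpha+2)}}\,z^n$$
be the monomial orthonormal basis of $A^2_\alpha$. For
$\psi=\sum a_ne_n^0\in A^2_0$ put $\psi^\alpha=\sum a_ne_n^\alpha$. We
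view functions on $\D$ as functions on $\T\times\D$, which carries the
measure $dH=\frac{d\theta}{2\pi}\,d\lambda$. The windowed Berezin
transform is
$$B_\alpha^{\psi^\alpha}f(e^{i\theta},z)=(\alpha+1)\int_{\T\times\D}f(w)
\big|\langle U^\alpha_z(\psi^\alpha)_\theta,
U^\alpha_w(\psi^\alpha)_\eta\rangle\big|^2\,dH(e^{i\eta},w).$$

\begin{thm}\label{thmb}
If $\|\psi\|_{A^2_0}=1$, $1\le p<\infty$, and $f\in L^p(\D,d\lambda)$,
then $B_\alpha^{\psi^\alpha}f\to f$ in $L^p(\T\times\D,dH)$ as
$\alpha\to\infty$.
\end{thm}

\begin{thm}\label{thmc}
Let $\|\psi\|_{A^2_0}=1$ and $0\le f\in L^1(\D,d\lambda)\cap L^\infty(\D)$,
and write $T_\alpha=\mathbf L_f^{\psi^\alpha,\psi^\alpha,\alpha}$. Then for
every $h\in C[0,\|f\|_\infty]$,
$$\lim_{\alpha\to\infty}\frac{\tr(T_\alpha h(T_\alpha))}{\alpha+1}
=\int_\D f\,h(f)\,d\lambda.$$
\end{thm}

For $\psi=1$, Theorem~\ref{thmc} is due to Camper and Mitkovski \cite{CM},
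who also give a version for abstract continuous frames. Its time-frequency
counterpart is due to Feichtinger and Nowak \cite{FN}.

\section{Bergman and Fock spaces as one family}

In this section we restate Theorem~\ref{thma} in terms of the parameter
$t=r^{-2}$, so that the Fock space corresponds to $t=0$. Fix $\beta>0$ and
let $D_t=\{z\in\C:t|z|^2<1\}$ for $t\ge0$. Functions on $D_t$ are extended
by zero to $\C$. For $z,\zeta\in D_t$ put
\begin{align*}
\rho_t(z)&=\frac{\beta+t}\pi(1-t|z|^2)^{\beta/t},
&K_t(\zeta,z)&=(1-t\bar z\zeta)^{-2-\beta/t}\qquad(t>0),\\
\rho_0(z)&=\frac\beta\pi e^{-\beta|z|^2},
&K_0(\zeta,z)&=e^{\beta\bar z\zeta}.
\end{align*}
Then $\rho_t\to\rho_0$ and $K_t\to K_0$ pointwise as $t\to0$.

Let $H_t$ be the space of analytic functions in $L^2(D_t,\rho_t\,dA)$,
with norm $\|\cdot\|_t$. Thus $H_0=F^2_\beta$, and for $t=r^{-2}$ the map
$g\mapsto g_r$ is unitary from $H_t$ onto $A^2_{\beta r^2}$. In particular,
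$H_t$ has reproducing kernel $K_t$, and the monomials form an orthogonal
basis; see \cite{Zhu,Zhu1}. Since $1-s\le e^{-s}$, we have
$\rho_t\le(1+t/\beta)\rho_0$. Hence every $g\in H_0$ restricts to an
element of $H_t$, and
\begin{equation}\label{norm}
\limsup_{t\to0}\|g\|_t\le\|g\|_0.
\end{equation}

For $x=(e^{i\theta},z)\in\T\times D_t$ and $\phi\in H_t$ let
\begin{equation}\label{shift}
S^t_x\phi(\zeta)=\phi\Big(e^{i\theta}\frac{\zeta-z}{1-t\bar z\zeta}\Big)
\frac{K_t(\zeta,z)}{\sqrt{K_t(z,z)}}.
\end{equation}
We have $S^0_x\phi=W^\beta_z\phi_\theta$, and
$(S^t_x\phi)_r=U^{\beta r^2}_{z/r}(\phi_r)_\theta$ for $t=r^{-2}$, so
$S^t_x$ is unitary on $H_t$. Give $X=\T\times\C$ the measure
$dm=\frac{d\theta}{2\pi}\,dA$, and for $\phi,g\in H_t$ define a function on
$X$ by
$$C^t_\phi g(x)=\sqrt{K_t(z,z)\rho_t(z)}\;\langle g,S^t_x\phi\rangle_t,$$
with value $0$ if $z\notin D_t$.

The density $K_t(z,z)\rho_t(z)=\frac{\beta+t}\pi(1-t|z|^2)^{-2}$ is that of
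the image of $(\beta r^2+1)\,d\lambda$ under dilation by $r$, and it equals
$\beta/\pi$ at $t=0$. Therefore, with $f^t(x)=(1-t|z|^2)^\sigma f(x)$ for
$z\in D_t$,
\begin{equation}\label{form}
\int_Xf^t\,C^t_\phi g\;\overline{C^t_\psi h}\,dm=
\begin{cases}
\langle\mathbf L_{f_{r,\sigma}}^{\phi_r,\psi_r,\beta r^2}g_r,h_r\rangle,
&t=r^{-2},\\[4pt]
\langle\mathbb L_f^{\phi,\psi,\beta}g,h\rangle,&t=0.
\end{cases}
\end{equation}
The integral converges absolutely by Theorem~\ref{orth} below, and
Theorem~\ref{thma} asserts that it is continuous at $t=0$.

\section{The orthogonality relation in $H_t$}

We now compute the norm of $C^t_\phi g$. The first step uses the symmetry
$|\varphi_z(w)|=|\varphi_w(z)|$, which also underlies
\cite[Lemma 3.3]{MYZZ}. All integrands in the proof are non-negative, so
Tonelli's theorem justifies each interchange.

\begin{thm}\label{orth}
For $t\ge0$ and $\phi,g\in H_t$ we have
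$\|C^t_\phi g\|_{L^2(X)}=\|\phi\|_t\|g\|_t$.
\end{thm}

\begin{proof}
We drop $t$ from the notation and put
$Q(g)=\int_X|C_\phi g|^2\,dm\in[0,\infty]$. For $w\in D$, the reproducing
property gives
$$Q(K(\cdot,w))=\int_D\int_0^{2\pi}
\Big|\phi\Big(e^{i\theta}\frac{w-z}{1-t\bar zw}\Big)\Big|^2
\frac{d\theta}{2\pi}\,|K(w,z)|^2\rho(z)\,dA(z).$$
The inner integral depends only on the modulus of the fraction. This
modulus and $|K(w,z)|$ are symmetric in $z$ and $w$. Exchanging $z$ and $w$
in these two places, we get
\begin{equation}\label{kernel}
Q(K(\cdot,w))=K(w,w)\int_0^{2\pi}\|S_{(e^{i\theta},w)}\phi\|^2
\frac{d\theta}{2\pi}=K(w,w)\|\phi\|^2.
\end{equation}

Next, \eqref{shift} shows that rotating $S_{(e^{i\theta},z)}\phi$ by an
angle $\eta$ produces $S_{(e^{i(\theta+\eta)},e^{-i\eta}z)}\phi$. Hence
$C_\phi g(e^{i\theta},z)=C_\phi g_\eta(e^{i(\theta+\eta)},e^{-i\eta}z)$,
and so $Q(g)=Q(g_\eta)$. Let $e_n(z)=c_nz^n$, $c_n>0$, be the monomial
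orthonormal basis and write $g=\sum a_ne_n$. For each $x$, the series
$C_\phi g_\eta(x)=\sum a_ne^{in\eta}C_\phi e_n(x)$ converges absolutely
by the Bessel and Cauchy-Schwarz inequalities. Parseval's identity in $\eta$
therefore yields
\begin{equation}\label{diag}
Q(g)=\int_0^{2\pi}Q(g_\eta)\,\frac{d\eta}{2\pi}=\sum_n|a_n|^2Q(e_n).
\end{equation}

Apply \eqref{diag} to $K(\cdot,w)=\sum\overline{e_n(w)}\,e_n$ and compare
with \eqref{kernel}:
$$\sum_nQ(e_n)\,c_n^2|w|^{2n}=\|\phi\|^2\sum_nc_n^2|w|^{2n}<\infty,
\qquad w\in D.$$
Equating coefficients gives $Q(e_n)=\|\phi\|^2$ for all $n$, and
\eqref{diag} becomes $Q(g)=\|\phi\|^2\|g\|^2$.
\end{proof}

\section{Convergence of localization operators}

In this section we prove Theorem~\ref{thma} by applying the following
lemma twice, first on $\C$ and then on $X$. All limits are taken as
$t\to0$.

\begin{lem}\label{fatou}
Let $u_t,v_t$, $t\ge0$, belong to the $L^2$ space of a fixed measure.
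Suppose that $u_t\to u_0$ and $v_t\to v_0$ almost everywhere, that
$\limsup\|u_t\|\le\|u_0\|$, and that $M=\limsup\|v_t\|<\infty$. Then
$\langle u_t,v_t\rangle\to\langle u_0,v_0\rangle$.
\end{lem}

\begin{proof}
For $\varepsilon>0$, Fatou's lemma gives
\begin{align*}
\|u_0\|^2+2\varepsilon\re\langle u_0,v_0\rangle
&\le\|u_0+\varepsilon v_0\|^2\le\liminf\|u_t+\varepsilon v_t\|^2\\
&\le\|u_0\|^2+2\varepsilon\liminf\re\langle u_t,v_t\rangle+\varepsilon^2M^2.
\end{align*}
Cancel $\|u_0\|^2$, divide by $2\varepsilon$, and let $\varepsilon\to0$ to
get $\re\langle u_0,v_0\rangle\le\liminf\re\langle u_t,v_t\rangle$. The
same inequality holds with $-v_t$ and $\pm iv_t$ in place of $v_t$, and the
lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thma}]
Fix $x=(e^{i\theta},z)\in X$. For $t$ so small that $z\in D_t$, consider in
$L^2(\C,dA)$ the functions
$$u_t=\sqrt{\rho_t}\,S^t_x\phi,\qquad v_t=\sqrt{\rho_t}\,g.$$
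They converge pointwise to $u_0$ and $v_0$, by \eqref{shift} and the
continuity of $\phi$. Their norms are $\|\phi\|_t$ and $\|g\|_t$. By
\eqref{norm}, Lemma~\ref{fatou} applies and gives
$\langle S^t_x\phi,g\rangle_t\to\langle S^0_x\phi,g\rangle_0$. Thus
$C^t_\phi g\to C^0_\phi g$ pointwise on $X$, and likewise
$C^t_\psi h\to C^0_\psi h$.

Now consider in $L^2(X)$ the functions
$$u_t=C^t_\phi g,\qquad v_t=\overline{f^t}\,C^t_\psi h.$$
By the first step they converge pointwise to $u_0$ and $v_0$. By
Theorem~\ref{orth},
$$\|u_t\|=\|\phi\|_t\|g\|_t,\qquad
\|v_t\|\le\|f\|_\infty\|\psi\|_t\|h\|_t,\qquad t\ge0.$$
By \eqref{norm}, Lemma~\ref{fatou} applies again and gives
$\langle u_t,v_t\rangle\to\langle u_0,v_0\rangle$. In view of
\eqref{form}, this is the assertion of the theorem.
\end{proof}

The rest of the paper is devoted to applications. They rely on the fact
that the four functions may be allowed to depend on $t$.

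\begin{cor}\label{moving}
Let $\phi^t,\psi^t,g^t,h^t\in H_t$ for $t\ge0$. Suppose that
\begin{enumerate}
\item[(a)] $\phi^t\to\phi^0$ and $\psi^t\to\psi^0$ uniformly on compact
sets, while $g^t\to g^0$ and $h^t\to h^0$ pointwise;
\item[(b)] $\limsup\|k^t\|_t\le\|k^0\|_0$ for $k=\phi,\psi,g$, and
$\limsup\|h^t\|_t<\infty$.
\end{enumerate}
Then $\int_Xf^t\,C^t_{\phi^t}g^t\;\overline{C^t_{\psi^t}h^t}\,dm$ is
continuous at $t=0$.
\end{cor}

\begin{proof}
Repeat the two steps above. Condition (a) gives the pointwise convergence
needed in the first step, and (b) takes the place of \eqref{norm}. Since
$h^t$ enters only through $v_t$, a bound on its norm is enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{strong}]
Let $L_t$ be the operator on $H_t$ whose form is \eqref{form}. By
Theorem~\ref{orth}, $\|L_t\|\le\|f\|_\infty\|\phi\|_t\|\psi\|_t$. So
$d^t=L_tg-L_0g\in H_t$ has bounded norm as $t\to0$, and we must show that
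$\|d^t\|_t\to0$. Corollary~\ref{moving} with $h^t=K_t(\cdot,w)$ shows that
$d^t(w)\to0$ for each $w\in\C$. Now
$$\|d^t\|_t^2=\langle L_tg,d^t\rangle_t-\langle L_0g,d^t\rangle_t.$$
The first term tends to $0$ by Corollary~\ref{moving} with $h^t=d^t$. So
does the second, by Lemma~\ref{fatou} with $u_t=\sqrt{\rho_t}\,L_0g$ and
$v_t=\sqrt{\rho_t}\,d^t$.
\end{proof}

\section{Applications to windowed Berezin transforms and traces}

In this section $\psi=\sum a_ne_n^0$ is a unit vector in $A^2_0$,
$\alpha>0$, and inner products are those of $A^2_\alpha$. For
$x=(e^{i\theta},z)\in G=\T\times\D$ we write
$U_x\phi=U^\alpha_z\phi_\theta$. Take $\beta=1$ and $t=1/\alpha$. After
dilation, Theorem~\ref{orth} says that
\begin{equation}\label{frame}
(\alpha+1)\int_G|\langle g,U_x\psi^\alpha\rangle|^2\,dH(x)=\|g\|^2,
\qquad g\in A^2_\alpha.
\end{equation}
In particular,
$dP_\alpha(x)=(\alpha+1)|\langle\psi^\alpha,U_x\psi^\alpha\rangle|^2dH(x)$
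is a probability measure on $G$. We first show that it concentrates near
$z=0$.

\begin{lem}\label{conc}
For every $\delta>0$ we have $P_\alpha\{|z|<\delta\}\to1$ as
$\alpha\to\infty$.
\end{lem}

\begin{proof}
For $t\ge0$ consider the unit vector of $H_t$ given by
$$\Psi^t(\zeta)=\sum_na_nc_n(t)\zeta^n,\qquad
c_n(t)=\Big(\frac1{n!}\prod_{j=2}^{n+1}(1+jt)\Big)^{1/2}.$$
For $t=1/\alpha$ we have $\Psi^t(\sqrt\alpha\,z)=\psi^\alpha(z)$. Given
$R>0$, choose $s>0$ with $sR^2<1$. The numbers $c_n(t)$ decrease to
$c_n(0)$ as $t\downarrow0$, and
$\sum|a_n|c_n(s)R^n\le K_s(R,R)^{1/2}<\infty$. Hence $\Psi^t\to\Psi^0$
uniformly for $|\zeta|\le R$, for every $R$.

Apply Corollary~\ref{moving} with all four functions equal to $\Psi^t$,
with $\sigma=0$, and with the characteristic function of $\{|z|<R\}$ as
symbol. We obtain
$$\liminf_{\alpha\to\infty}P_\alpha\{|z|<\delta\}\ge
\lim_{\alpha\to\infty}P_\alpha\{|z|<R/\sqrt\alpha\}
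=\int_{\{|z|<R\}}|C^0_{\Psi^0}\Psi^0|^2\,dm.$$
By Theorem~\ref{orth}, the right side tends to $1$ as $R\to\infty$.
\end{proof}

Identify $x=(e^{i\theta},z)$ with the M\"obius map $e^{i\theta}\varphi_z$,
so that $z=x^{-1}(0)$. We use two standard facts about the M\"obius group
$G$. The measure $H$ is both a left and a right Haar measure, and, by the
chain rule, $U_xU_y$ is a unimodular multiple of $U_{y\circ x}$.

\begin{proof}[Proof of Theorem~\ref{thmb}]
Let $F(x)=f(x^{-1}(0))$; this is $f$ viewed as a function on $G$. The
substitution $y\mapsto y\circ x$ gives
$$B_\alpha^{\psi^\alpha}f(x)
=(\alpha+1)\int_GF(y)|\langle U_x\psi^\alpha,U_y\psi^\alpha\rangle|^2dH(y)
=\int_GF(y\circ x)\,dP_\alpha(y).$$
For $y=(e^{i\eta},w)$ we have $F(y\circ x)=F(\varphi_w\circ x)$. By
Minkowski's inequality,
$$\|B_\alpha^{\psi^\alpha}f-F\|_p\le\int_G\omega(w)\,dP_\alpha(e^{i\eta},w),
\qquad\omega(w)=\|F(\varphi_w\circ\cdot\,)-F\|_p.$$
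Here $\omega\le2\|F\|_p$, and $\omega(w)\to0$ as $w\to0$ because
translation is continuous in $L^p(G)$. Lemma~\ref{conc} now shows that the
integral tends to $0$.
\end{proof}

We conclude with the trace formula. The weights $q_j$ below are those of
the usual proof of the Berezin-Lieb inequalities (see
\cite[Section 2]{CM}), and the reduction to a second moment is in the spirit
of \cite{FN}.

\begin{proof}[Proof of Theorem~\ref{thmc}]
By \eqref{frame} we have $0\le T_\alpha\le\|f\|_\infty$, and summing over
an orthonormal basis gives $\tr T_\alpha=(\alpha+1)\|f\|_1<\infty$. So
$T_\alpha$ has an orthonormal eigenbasis $\{b_j\}$, with eigenvalues
$s_j\in[0,\|f\|_\infty]$. Put
$q_j(x)=|\langle b_j,U_x\psi^\alpha\rangle|^2$. With all integrals taken
over $G$ against $dH$, Parseval's identity, \eqref{frame}, and the
definitions give
$$\sum_jq_j=1,\qquad\sum_js_jq_j=B_\alpha^{\psi^\alpha}f,\qquad
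\int q_j=\frac1{\alpha+1},\qquad\int fq_j=\frac{s_j}{\alpha+1}.$$
In particular $\int(f-s_j)q_j=0$, and so
$$\Delta_\alpha:=\sum_j\int(f-s_j)^2q_j=\sum_j\int f\,(f-s_j)q_j
=\int f\,(f-B_\alpha^{\psi^\alpha}f).$$
By Theorem~\ref{thmb} with $p=1$, $\Delta_\alpha\to0$. Given
$\varepsilon>0$, uniform continuity provides a constant $C$ such that
$|h(a)-h(b)|\le\varepsilon+C(a-b)^2$ on $[0,\|f\|_\infty]$. Therefore
\begin{align*}
\Big|\frac{\tr(T_\alpha h(T_\alpha))}{\alpha+1}-\int f\,h(f)\Big|
&=\Big|\sum_j\int f\,\big(h(s_j)-h(f)\big)q_j\Big|\\
&\le\varepsilon\|f\|_1+C\|f\|_\infty\Delta_\alpha.
\end{align*}
Letting $\alpha\to\infty$ and then $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} V. Bargmann, Irreducible unitary representations of the
Lorentz group, \emph{Ann. of Math.} \textbf{48} (1947), 568--640.

\bibitem{Ca1} B. Cahen, Contraction de $SU(1,1)$ vers le groupe de
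Heisenberg, \emph{Travaux math\'ematiques} \textbf{XV} (2004), 19--43.

\bibitem{Ca2} B. Cahen, Berezin symbols and spectral measures of
representation operators, arXiv:2009.09720.

\bibitem{CM} T. Camper and M. Mitkovski, A semi-classical Szeg\H{o}-type
limit theorem for Toeplitz operators, arXiv:2411.19298.

\bibitem{Da} I. Daubechies, Time-frequency localization operators: a
geometric phase space approach, \emph{IEEE Trans. Inform. Theory}
\textbf{34} (1988), 605--612.

\bibitem{FN} H. G. Feichtinger and K. Nowak, A Szeg\H{o}-type theorem for
Gabor-Toeplitz localization operators, \emph{Michigan Math. J.}
\textbf{49} (2001), 13--21.

\bibitem{Gr} K. Gr\"ochenig, \emph{Foundations of Time-Frequency
Analysis}, Birkh\"auser, Boston, 2001.

\bibitem{MYZZ} P. Ma, F. Yan, D. Zheng, and K. Zhu, Localization operators
on Bergman and Fock spaces, arXiv:2603.04051.

\bibitem{No} W. P. Novinger, Mean convergence in $L^p$ spaces,
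\emph{Proc. Amer. Math. Soc.} \textbf{34} (1972), 627--628.

\bibitem{Zhu} K. Zhu, \emph{Operator Theory in Function Spaces}, 2nd ed.,
American Mathematical Society, Providence, 2007.

\bibitem{Zhu1} K. Zhu, \emph{Analysis on Fock Spaces}, Springer, New York,
2012.

\end{thebibliography}

\end{document}
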